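\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\bC{\mathbb{C}}
\def\Tr{\mathrm{Tr\,}}
\def\ran{\mathrm{ran\,}}
\def\diag{\mathrm{diag}}
\def\eps{\varepsilon}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}

\begin{document}

\title{Maximally entangled states on unitary orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A bipartite state is called maximal if it maximizes every entanglement monotone among the
states with the same eigenvalues. The two-qubit spectra admitting a maximal state are
determined. Apart from those for which all states are separable, they are exactly the
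spectra with
$$
\lambda_1\ge\lambda_2=\lambda_3=\lambda_4,
$$
and the maximal states are then the Werner states. On $\bC^d\otimes\bC^d$ with $d\ge3$, a
determinantal estimate shows that a maximal state of Schmidt number $d$ is pure. For
instance, no maximal state has rank between $2$ and $\binom d2+1$. The version of the
problem in which only an entropy is prescribed is treated too. Finally, entangled maximal
states of full rank are shown to exist in every dimension.
\end{abstract}

\maketitle

\section{Introduction}

A Bell state can be turned into any other two-qubit state by local operations and classical
communication. It is therefore the most entangled state, however entanglement is measured.
One may ask for a state with the same property inside a unitary orbit $\{U\rho U^*\}$, that
is, among the states with a given spectrum. This is Problem 5 of the list \cite{KW}, where
higher dimensions and weaker spectral constraints are proposed as variants. De Vicente
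\cite{dV} proved that such a state does not always exist. This leaves the problem of finding
the spectra for which it does.

We solve this problem completely for two qubits. For two systems of equal dimension $d$, we
solve it for every orbit containing a state of Schmidt number $d$. The two results have a
common statement: {\it the entangled two-qubit Werner states are the only mixed states of
full Schmidt number that are maximal on their orbit.} The remaining orbits for $d\ge3$ are not
classified here, but we show that some of them do have an entangled maximal state.

Section 2 fixes the terminology and recalls earlier results. Section 3 studies a monotone
whose decrease under a channel controls the Kraus operators. The two-qubit theorem is proved
in Section 4. Section 5 treats higher dimensions and entropy constraints by means of
determinants.

A state is a positive semi-definite matrix of trace one on $\bC^m\otimes\bC^n$, and its
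eigenvalues are written $\lambda_1\ge\lambda_2\ge\cdots$. The product basis is
$\ket{ij}$, $i,j\ge0$, and vectors are identified with $m\times n$ matrices. The partial
transpose of $R$ is $R^\Gamma$, and $\|\cdot\|_2$ is the Frobenius norm. A channel is a map
$\Lambda(R)=\sum_jK_jRK_j^*$ of the system to itself, with $\sum_jK_j^*K_j=I$.

\section{Local operations and unitary orbits}

The {\it Schmidt number} of a positive matrix $R$ is the least $k$ such that
$R=\sum_i\psi_i\psi_i^*$ with all $\psi_i$ of rank at most $k$. The matrix is {\it separable}
if $k\le 1$, and {\it entangled} otherwise. We use three classes of channels,
$$
\mathrm{LOCC}\subset\mathrm{SEP}\subset\mathrm{NE}.
$$
The first consists of the local operations with classical communication. The second consists
of the channels having Kraus operators of the form $A_j\otimes B_j$; these cannot increase
the Schmidt number. The third consists of the non-entangling channels, which map separable
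states to separable states.

\begin{definition}\label{D-2.1}
Let $\mathcal O$ be one of these classes. A state $\rho$ is {\it $\mathcal O$-maximal} if,
for every unitary $U$, there is $\Lambda\in\mathcal O$ with $\Lambda(\rho)=U\rho U^*$.
\end{definition}

An {\it entanglement monotone} is a real function on states that does not increase under
LOCC. A state maximizes all monotones on its orbit if and only if it is LOCC-maximal. Indeed,
the indicator function of the set of states convertible to a given state is a monotone.

For two qubits, a natural candidate was found by Ishizaka and Hiroshima \cite{IH}. Put
\begin{equation}\label{F-2.1}
e_1=\frac{\ket{01}-\ket{10}}{\sqrt2},\quad e_2=\ket{11},\quad
e_3=\frac{\ket{01}+\ket{10}}{\sqrt2},\quad e_4=\ket{00},
\end{equation}
and $\rho_\lambda=\sum_a\lambda_ae_ae_a^*$. Verstraete, Audenaert and De Moor \cite{VAM}
proved the following.

\begin{theorem}\label{T-2.2}
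The state $\rho_\lambda$ maximizes the entanglement of formation and the negativity on its
orbit. This orbit contains an entangled state if and only if
$$
\lambda_1>\lambda_3+2\sqrt{\lambda_2\lambda_4}.
$$
\end{theorem}

Nevertheless, some orbits of rank two have no NE-maximal state \cite{dV}. Camacho and
de Vicente \cite{CdV} extended this to the orbits of rank two or three that contain an
entangled state, and to a class of orbits of full rank. To our knowledge, the remaining orbits of full
rank were undecided. Our proof covers all ranks and does not use these results.

We need one classical theorem, due to St\o rmer \cite{St}; see \cite{HHH} for this
formulation.

\begin{theorem}\label{T-2.3}
Let $W$ be Hermitian on $\bC^2\otimes\bC^2$. Then $\Tr\sigma W\ge0$ for all separable
$\sigma$ if and only if $W=P+Q^\Gamma$ for some $P,Q\ge0$.
\end{theorem}

We also need a standard family of separable matrices, cf.\ \cite{VT}. If
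$w=\sum_iw_i\ket{ii}$ with all $w_i\ge0$, then
\begin{equation}\label{F-2.2}
ww^*+\sum_{i\ne j}w_iw_j\ket{ij}\bra{ij}\quad\text{is separable.}
\end{equation}
In fact, this matrix is the average of $zz^*$ over independent uniform phases $\theta_j$,
where $z=x\otimes\bar x$ and $x=\sum_j\sqrt{w_j}\,e^{\mathrm i\theta_j}\ket j$.

\section{A quadratic monotone}

In this section the dimensions are arbitrary, and $\mathcal S$ is the compact convex set of
separable states.

\begin{definition}\label{D-3.1}
Let $\mathcal X$ be the set of Hermitian $X$ with $\Tr\sigma X^2\le1$ for all
$\sigma\in\mathcal S$. For a state $\rho$, put
$$
E(\rho)=\max_{X\in\mathcal X}\Tr\rho X.
$$
A maximizer $X$ is called {\it optimal} for $\rho$.
\end{definition}

The set $\mathcal X$ is compact since $I/mn\in\mathcal S$, and $E\ge1$ since
$I\in\mathcal X$. The definition is modelled on the variational formula for the measured
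R\'enyi divergence of order two \cite{BFT}.

\begin{prop}\label{P-3.2}
Let $\rho$ be a state.
\begin{itemize}
\item[(1)] If $\Lambda\in\mathrm{NE}$, then $E(\Lambda(\rho))\le E(\rho)$.
\item[(2)] If $\rho$ is entangled, then $E(\rho)>1$.
\item[(3)] If $X$ is optimal for $\rho$, then there is $\sigma\in\mathcal S$ such that
\begin{equation}\label{F-3.1}
\Tr\sigma X^2=1\qquad\text{and}\qquad X\sigma+\sigma X=\frac{2\rho}{E(\rho)}.
\end{equation}
\end{itemize}
\end{prop}

\begin{proof}
(1) Kadison's inequality $\Lambda^*(X)^2\le\Lambda^*(X^2)$ shows that the adjoint map
$\Lambda^*$ sends $\mathcal X$ into itself.

(2) Choose a Hermitian $W$ with $\Tr\rho W<0\le\Tr\sigma W$ for all $\sigma\in\mathcal S$, and
take $X=(I-sW)^{1/2}$ with $s>0$ small.

(3) The compact convex set $\mathcal F=\{\sigma\in\mathcal S:\Tr\sigma X^2=1\}$ is non-empty,
for otherwise $X$ could be scaled up. The matrices $X\sigma+\sigma X$, $\sigma\in\mathcal F$,
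have inner product $2$ with $X$, so they generate a closed convex cone. Suppose that $\rho$ is
outside this cone. Take a separating Hermitian matrix and subtract a small multiple of $X$.
This gives $Y$ with
$$
\Tr\rho Y>0,\qquad \Tr\sigma(XY+YX)<0\quad(\sigma\in\mathcal F).
$$
The last expression is uniformly negative on a neighbourhood of $\mathcal F$ in $\mathcal S$.
Outside that neighbourhood, $\Tr\sigma X^2$ is uniformly less than $1$. Hence
$X+sY\in\mathcal X$ for small $s>0$, contradicting optimality. Thus
$\rho=c(X\sigma+\sigma X)$ with $\sigma\in\mathcal F$, and pairing with $X$ gives
$E(\rho)=2c$.
\end{proof}

A channel that almost preserves the value $\Tr\rho X$ has Kraus operators that almost commute
with $X$, in the following sense.

\begin{prop}\label{P-3.3}
Let $X$ be optimal for $\rho$, and let $\sigma\in\mathcal S$ satisfy \eqref{F-3.1}. If
$\Lambda\in\mathrm{NE}$ has Kraus operators $K_j$, then
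$$
\sum_j\bigl\|(XK_j-K_jX)\sigma^{1/2}\bigr\|_2^2
\le\frac{2}{E(\rho)}\,\Tr X\bigl(\rho-\Lambda(\rho)\bigr).
$$
\end{prop}

\begin{proof}
The left side expands to
$$
\Tr\Lambda(\sigma)X^2+\Tr\sigma X^2-\Tr X\Lambda(X\sigma+\sigma X).
$$
The first term is at most $1$ because $\Lambda(\sigma)\in\mathcal S$. Now use \eqref{F-3.1}
and $\Tr X\rho=E(\rho)$.
\end{proof}

\section{Maximal states of two qubits}

Let $\Phi=(\ket{00}+\ket{11})/\sqrt2$. By a {\it Werner state} we mean a two-qubit state of the
form $aI+b\,\Phi\Phi^*$ with $a,b\ge0$, up to conjugation by a local unitary $U_1\otimes U_2$.

\begin{theorem}\label{T-4.1}
For an entangled state $\rho$ on $\bC^2\otimes\bC^2$, the following are equivalent:
\begin{itemize}
\item[(a)] $\rho$ is $\mathrm{LOCC}$-maximal.
\item[(b)] $\rho$ is $\mathrm{NE}$-maximal.
\item[(c)] $\rho$ is a Werner state.
\end{itemize}
\end{theorem}

The implication (a) $\Rightarrow$ (b) is clear. For (b) $\Rightarrow$ (c), we shall rotate
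$\rho$ through a small angle $\eps$. This lowers $\Tr\rho X$ by $O(\eps^2)$ only, but it
creates a matrix entry of order $\eps$ that no non-entangling channel can produce at so small
a cost. We first identify $X$.

\begin{lemma}\label{L-4.2}
Let $\rho$ be an entangled $\mathrm{NE}$-maximal two-qubit state of rank at least two. After a
local unitary conjugation, $\rho$ has an optimal matrix $X\ge0$ with
$$
I-X^2=(\psi\psi^*)^\Gamma,\qquad \psi=x\ket{00}+y\ket{11},\qquad x\ge y>0.
$$
Moreover, $\rho$ and $X$ commute, their eigenvalues are similarly ordered in a common
eigenbasis, and $\ker X\subset\ker\rho$.
\end{lemma}

\begin{proof}
Let $X_0$ be optimal. By Theorem \ref{T-2.3}, $I-X_0^2=P+Q^\Gamma$ with $P,Q\ge0$. The matrix
$X=(X_0^2+P)^{1/2}$ satisfies $I-X^2=Q^\Gamma$, so it belongs to $\mathcal X$. Since
$X\ge|X_0|\ge X_0$, it is optimal too.

By Proposition \ref{P-3.2}\,(1), $\Tr U\rho U^*X\le\Tr\rho X$ for every unitary $U$.
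Differentiating at $U=I$ gives $\rho X=X\rho$. Exchanging two common eigenvectors then shows
that the eigenvalues are similarly ordered.

Take $\sigma$ as in \eqref{F-3.1}. In a common eigenbasis, with eigenvalues $\lambda_a$ for
$\rho$ and $\xi_a\ge0$ for $X$, we have
\begin{equation}\label{F-4.1}
(\xi_a+\xi_b)\,\sigma_{ab}=2\delta_{ab}\lambda_a/E(\rho).
\end{equation}
If $\lambda_a>0$, it follows that $\xi_a>0$ and that the $a$th basis vector is an eigenvector
of $\sigma$ with positive eigenvalue. Hence $\ker X\subset\ker\rho$ and
$\ran\rho\subset\ran\sigma$. Also $\Tr\sigma^\Gamma Q=1-\Tr\sigma X^2=0$, so
$\sigma^\Gamma Q=0$.

Suppose that $Q$ has rank at least two. Write
$\sigma=\sum_i(u_i\otimes v_i)(u_i\otimes v_i)^*$. The vectors $u_i\otimes\bar v_i$ lie in
$\ker Q$, hence in a plane. A plane containing three pairwise non-proportional product vectors
has the form $u\otimes\bC^2$ or $\bC^2\otimes v$. So in every case the vectors
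$u_i\otimes v_i$ also lie in a plane. Therefore $\rho$ has rank two, and its range is spanned by
two unit product vectors $z,z'$. Consequently
$$
\rho\ge\lambda_2\,\frac{zz^*+z'z'^*}{1+|\langle z,z'\rangle|}.
$$
The right side is separable and has trace greater than $\lambda_2$. By maximality,
$\rho_\lambda=\lambda_1e_1e_1^*+\lambda_2e_2e_2^*$ also dominates a separable matrix of trace
greater than $\lambda_2$. This is impossible, since the only product vectors in its range are
the multiples of $e_2$.

Thus $Q=\psi\psi^*$. As $E(\rho)>1$, the matrix $Q^\Gamma=I-X^2$ is not positive, so $\psi$ has
rank two. Its singular value decomposition gives the stated form.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-4.1}]
(b) $\Rightarrow$ (c). Suppose first that $\rho=ww^*$ is pure. We may assume that
$w=w_0\ket{00}+w_1\ket{11}$ with $w_0,w_1\ge0$. Apply to the matrix \eqref{F-2.2} a
non-entangling channel that sends $\rho$ to $\Phi\Phi^*$. We get a separable matrix
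$S\ge\Phi\Phi^*$ of trace $1+2w_0w_1$. Every separable $S$ satisfies
$\langle\Phi,S\Phi\rangle\le\frac12\Tr S$. Hence $2w_0w_1\ge1$, that is, $w=\Phi$.

Now let $\rho$ have rank at least two, and take $X$ from Lemma \ref{L-4.2}. Its eigenvectors
are the vectors \eqref{F-2.1}, with eigenvalues
$$
\xi_1=\sqrt{1+xy}\ >\ \xi_2=\sqrt{1-y^2}\ \ge\ \xi_3=\sqrt{1-xy}\ \ge\ \xi_4=\sqrt{1-x^2}.
$$
Thus $\rho e_1=\lambda_1e_1$. Since $e_1$ is the image of $\Phi$ under a local unitary, it
suffices to prove $\lambda_2=\lambda_4$.

\smallskip
{\it Case 1: $x=y$.} Here $\xi_2=\xi_3=\xi_4$, and this number is positive because
$\ker X\subset\ker\rho$. We have $\Tr\rho_\lambda X=E(\rho)\ge E(\rho_\lambda)$, so $X$ is also
optimal for $\rho_\lambda$. Let $\sigma$ be given by \eqref{F-3.1} for $\rho_\lambda$. As in
\eqref{F-4.1},
$$
\sigma=\sum_as_ae_ae_a^*,\qquad s_a=\frac{\lambda_a}{\xi_aE(\rho)}.
$$
The relation $\Tr\sigma X^2=1$ gives $\sigma^\Gamma\psi=0$, which reads
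$$
\begin{bmatrix}s_4&(s_3-s_1)/2\\ (s_3-s_1)/2&s_2\end{bmatrix}
\begin{bmatrix}1\\1\end{bmatrix}=0.
$$
Hence $s_2=s_4$, and so $\lambda_2=\lambda_4$.

\smallskip
{\it Case 2: $x>y$.} The $\xi_a$ are distinct, so $\rho=\rho_\lambda$. By \eqref{F-4.1},
$\sigma=\sum_as_ae_ae_a^*$, with $s_a>0$ whenever $\lambda_a>0$. Let $\rho_\eps$ be obtained
from $\rho$ by a rotation through the angle $\eps$ in the plane of $e_2$ and $e_4$. Then
\begin{align}
\Tr X(\rho-\rho_\eps)&=(\lambda_2-\lambda_4)(\xi_2-\xi_4)\sin^2\eps,\label{F-4.2}\\
|\langle e_2,\rho_\eps e_4\rangle|&=(\lambda_2-\lambda_4)\,|\sin\eps\cos\eps|.\label{F-4.3}
\end{align}
Choose $\Lambda_\eps\in\mathrm{NE}$ with $\Lambda_\eps(\rho)=\rho_\eps$, and put
$\tau_a=\Lambda_\eps(e_ae_a^*)$. Proposition \ref{P-3.3} and \eqref{F-4.2} give
$$
\sum_{a,b}s_a(\xi_a-\xi_b)^2\langle e_b,\tau_ae_b\rangle=O(\eps^2).
$$
Therefore
\begin{equation}\label{F-4.4}
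\langle e_b,\tau_ae_b\rangle=O(\eps^2)\qquad\text{if $\lambda_a>0$ and $b\ne a$.}
\end{equation}
For $a=1,3$, the positivity of $\tau_a$ gives
$$
2|\langle e_2,\tau_ae_4\rangle|\le\langle e_2,\tau_ae_2\rangle+\langle e_4,\tau_ae_4\rangle.
$$
For $a=2,4$, the vector $e_a$ is a product vector, so $\tau_a$ is separable. The positivity of
$\tau_a^\Gamma$ then gives
$$
2|\langle e_2,\tau_ae_4\rangle|\le\bra{01}\tau_a\ket{01}+\bra{10}\tau_a\ket{10}
=\langle e_1,\tau_ae_1\rangle+\langle e_3,\tau_ae_3\rangle.
$$
In both cases \eqref{F-4.4} applies to the right side when $\lambda_a>0$. Since
$\rho_\eps=\sum_a\lambda_a\tau_a$, we obtain $\langle e_2,\rho_\eps e_4\rangle=O(\eps^2)$.
Comparison with \eqref{F-4.3} yields $\lambda_2=\lambda_4$.

\medskip
(c) $\Rightarrow$ (a). We do not use entanglement in this part. Let $\rho=aI+b\,\Phi\Phi^*$.
Up to a local unitary, any state on its orbit is $aI+b\,\phi\phi^*$ with
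$$
\phi=\sqrt{\tfrac{1+v}2}\,\ket{00}+\sqrt{\tfrac{1-v}2}\,\ket{11},\qquad 0\le v\le1.
$$
We use the familiar protocol for pure states \cite{N}, with a weaker measurement and with the
measuring party chosen at random. Put
$$
u=\frac{bv}{2a+b},\qquad D=\diag\bigl(\sqrt{1+u},\sqrt{1-u}\bigr),\qquad
F=\begin{bmatrix}0&1\\1&0\end{bmatrix}.
$$
One party performs the measurement with Kraus operators $D/\sqrt2$ and $DF/\sqrt2$. On the
second outcome, the other party applies $F$. Since $\rho$ commutes with $F\otimes F$, the
output is $(D\otimes I)\rho(D\otimes I)$ or $(I\otimes D)\rho(I\otimes D)$, according to which
party measures. Let a fair coin decide. The resulting state is block diagonal. It equals $aI$
on the span of $\ket{01},\ket{10}$, and on the span of $\ket{00},\ket{11}$ it equals
$$
\begin{bmatrix}(a+\frac b2)(1+u)&\frac b2\sqrt{1-u^2}\\[2pt]
\frac b2\sqrt{1-u^2}&(a+\frac b2)(1-u)\end{bmatrix}
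=\begin{bmatrix}a+\frac b2(1+v)&\frac b2\sqrt{1-u^2}\\[2pt]
\frac b2\sqrt{1-u^2}&a+\frac b2(1-v)\end{bmatrix}.
$$
This agrees with $aI+b\,\phi\phi^*$, except that the off-diagonal entries should be
$\frac b2\sqrt{1-v^2}$. As $u\le v$, one party can lower them to that value by applying
$\diag(1,-1)$ with a suitable probability.
\end{proof}

Any separable state can be prepared by LOCC. So Theorems \ref{T-2.2} and \ref{T-4.1} give the
complete list of spectra.

\begin{cor}\label{C-4.3}
Among the two-qubit states with eigenvalues
$\lambda_1\ge\lambda_2\ge\lambda_3\ge\lambda_4$, there is one that maximizes every entanglement
monotone if and only if
$$
\lambda_1\le\lambda_3+2\sqrt{\lambda_2\lambda_4}\qquad\text{or}\qquad
\lambda_2=\lambda_3=\lambda_4.
$$
\end{cor}

\section{Determinants and higher dimensions}

A two-qubit state is entangled exactly when its Schmidt number is full. Under this hypothesis,
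the Werner states have no analogue in higher dimensions.

\begin{theorem}\label{T-5.1}
Let $d\ge3$. A $\mathrm{SEP}$-maximal state on $\bC^d\otimes\bC^d$ of Schmidt number $d$ is
pure.
\end{theorem}

Call $L$ a {\it local sum} if $L=A\otimes I+I\otimes B$ for some complex matrices $A,B$. For a
state $\rho$, consider the real vector space
$$
\mathcal T_\rho=\{L\rho+\rho L^*: L\text{ is a local sum}\}.
$$
The next lemma confines to $\mathcal T_\rho$ the directions in which $\rho$ can be moved both
forwards and backwards. Its proof starts from a determinant argument of the kind used by
Gheorghiu and Griffiths \cite{GG} for pure states.

\begin{lemma}\label{L-5.2}
Let $d\ge2$, and let $\rho$ be a state on $\bC^d\otimes\bC^d$ of Schmidt number $d$. Suppose
that for all small $\eps$, of either sign, there is $\Lambda_\eps\in\mathrm{SEP}$ with
$$
\Lambda_\eps(\rho)=\rho+\eps Z+O(\eps^2).
$$
Then $Z\in\mathcal T_\rho$.
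\end{lemma}

\begin{proof}
For $R\ge0$, let $G(R)$ be the infimum of $\sum_i|\det\psi_i|^{2/d}$ over the decompositions
$R=\sum_i\psi_i\psi_i^*$. Up to a constant, this is Gour's $G$-concurrence \cite{G}. It is
homogeneous and subadditive, and $0\le G(R)\le\Tr R$. On states, its graph is the lower
boundary of the convex hull of a compact set. Hence the infimum is attained and $G$ is lower
semi-continuous. In particular, $G(R)>0$ exactly when $R$ has Schmidt number $d$.

By polar decomposition, the non-zero Kraus operators of $\Lambda_\eps$ can be written as
$$
K_j=\sqrt{p_j}\,V_j(A_j\otimes B_j),\qquad A_j,B_j\ge0,\qquad \Tr A_j^2=\Tr B_j^2=d,
$$
where the $V_j$ are local unitaries. Taking the trace of $\sum_jK_j^*K_j=I$ gives
$\sum_jp_j=1$. Put
$$
\gamma_\eps=\sum_jp_j(\det A_j\det B_j)^{2/d},\qquad h_j^2=\|A_j-I\|_2^2+\|B_j-I\|_2^2.
$$
The multiplicativity of the determinant gives $G(\Lambda_\eps(R))\le\gamma_\eps G(R)$. By the
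arithmetic-geometric mean inequality,
$$
(\det A_j)^{1/d}\le\frac{\Tr A_j}{d}=1-\frac{\|A_j-I\|_2^2}{2d},
$$
and likewise for $B_j$. Hence
\begin{equation}\label{F-5.1}
\sum_jp_jh_j^2\le4d\,(1-\gamma_\eps).
\end{equation}

{\it Step 1: $1-\gamma_\eps=O(\eps^2)$.} We use a penalty term to avoid any regularity
assumption on $G$. Choose $\delta>0$ such that $G(\rho+\omega)>0$ whenever $\omega\ge0$ and
$\Tr\omega\le\delta$. Let $\omega_0$ minimize
$$
G(\rho+\omega)+\delta^{-1}\Tr\omega
$$
over $\omega\ge0$. The minimum is at most $G(\rho)\le1$. So $\Tr\omega_0\le\delta$, and
$g=G(\rho+\omega_0)$ is positive. Now
$$
R:=\tfrac12(\Lambda_\eps+\Lambda_{-\eps})(\rho+\omega_0)=\rho+\omega_1+\Delta_+-\Delta_-,
$$
where $\omega_1\ge0$ has the same trace as $\omega_0$, and $\Delta_\pm\ge0$ are $O(\eps^2)$.
Comparing $\omega_0$ with $\omega_1+\Delta_+$, we get
$$
g\le G(R+\Delta_-)+\delta^{-1}\Tr\Delta_+
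\le\frac{\gamma_\eps+\gamma_{-\eps}}2\,g+O(\eps^2).
$$
Since $\gamma_{\pm\eps}\le1$, the claim follows. By \eqref{F-5.1},
$\sum_jp_jh_j^2=O(\eps^2)$.

{\it Step 2: the $V_j$ almost fix $\rho$.} We have $A_j\otimes B_j=I+L_j+O(h_j^2)$, where
$$
L_j=(A_j-I)\otimes I+I\otimes(B_j-I)
$$
is a Hermitian local sum of size $O(h_j)$. The identity $\sum_jK_j^*K_j=I$ gives
$\sum_jp_jL_j=O(\eps^2)$. With $\rho_j=V_j\rho V_j^*$, the hypothesis becomes
\begin{equation}\label{F-5.2}
\eps Z=\sum_jp_j(\rho_j-\rho)+\sum_jp_jV_j(L_j\rho+\rho L_j)V_j^*+O(\eps^2).
\end{equation}
Put $\eta_j=\|\rho_j-\rho\|_2=\|V_j^*\rho V_j-\rho\|_2$ and
$\eta=(\sum_jp_j\eta_j^2)^{1/2}$. Then $\Tr\rho(\rho_j-\rho)=-\eta_j^2/2$, and
$$
\Tr\rho V_j(L_j\rho+\rho L_j)V_j^*=2\,\Tr\rho^2L_j+O(h_j\eta_j).
$$
Pairing \eqref{F-5.2} with $\rho$ and using the Cauchy--Schwarz inequality, we find
$$
\eps\,\Tr\rho Z+\tfrac12\eta^2=O(\eps^2+|\eps|\eta).
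$$
From now on, fix the sign of $\eps$ so that $\eps\,\Tr\rho Z\ge0$. Then $\eta=O(|\eps|)$.

{\it Step 3: conclusion.} The orbit of $\rho$ under local unitaries is a compact smooth
submanifold, and its tangent space at $\rho$ lies in $\mathcal T_\rho$. So $\rho_j-\rho$ is
within $O(\eta_j^2)$ of $\mathcal T_\rho$. Next, $L_j'=V_jL_jV_j^*$ is a Hermitian local sum,
and
$$
V_j(L_j\rho+\rho L_j)V_j^*=L_j'\rho_j+\rho_jL_j'
$$
is within $O(h_j\eta_j)$ of $\mathcal T_\rho$. By \eqref{F-5.2}, $\eps Z$ is within
$O(\eps^2)$ of $\mathcal T_\rho$. Divide by $\eps$ and let $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-5.1}]
Let $\rho$ be such a state and put $N=d^2\ge9$. Let
$$
\mathcal U=\{\mathrm i(H\rho-\rho H):H=H^*\}
$$
be the tangent space of its unitary orbit. By Lemma \ref{L-5.2}, $\mathcal U$ is contained in
the traceless part $\mathcal T^0_\rho$ of $\mathcal T_\rho$. The local sums form a complex space
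of dimension $2N-1$. Since $L=\mathrm iI$ gives $0$ and $L=I$ gives a matrix of non-zero trace,
$\dim\mathcal T_\rho^0\le4N-4$.

If the eigenvalues of $\rho$ have multiplicities $r_a$, then
$\dim\mathcal U=N^2-\sum_ar_a^2$. Let $b$ be an eigenvalue of largest multiplicity $N-q$. Then
$$
\dim\mathcal U\ge\max\{qN,\ 2q(N-q)\},
$$
and this exceeds $4N-4$ for $q\ge3$. Also $q\ne0$, as $\rho$ is entangled. So $q\in\{1,2\}$.
Let $\mathcal V=\ran(\rho-bI)$, a space of dimension $q$, and let $P$ be the orthogonal
projection onto it.

\smallskip
{\it Case 1: $b>0$.} Suppose that $L$ is a local sum with $L\rho+\rho L^*\in\mathcal U$. We
claim that $M=L+L^*$ vanishes. Compressing to $\mathcal V^\perp$ gives $(I-P)M(I-P)=0$. Hence $M$
has at most $q$ positive and at most $q$ negative eigenvalues.

Write $M=A\otimes I-I\otimes B$ with $A,B$ Hermitian, and assume $M\ne0$. Neither $A$ nor $B$ is
scalar, for otherwise $M$ would have a non-zero eigenvalue of multiplicity at least $d\ge3$. If
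$m_s$ and $n_s$ are the multiplicities of $s$ as an eigenvalue of $A$ and of $B$, then
$$
\dim\ker M=\sum_sm_sn_s\le\Bigl(\sum_sm_s^2\Bigr)^{1/2}\Bigl(\sum_sn_s^2\Bigr)^{1/2}
\le(d-1)^2+1.
$$
So $M$ has rank at least $2d-2$, and at most $2q$. This forces $d=3$, $q=2$ and equality above.
Thus $M$ is a multiple of $xx^*\otimes I-I\otimes yy^*$ for some unit vectors $x,y$.

Now $M$ maps the $7$-dimensional space $\mathcal V^\perp$ into the plane $\mathcal V$, and
$\dim\ker M=5$. Hence $\ker M\subset\mathcal V^\perp$. It follows that $\rho$ is the sum of a
positive matrix supported on
$$
\ran M=(x\otimes y^\perp)\oplus(x^\perp\otimes y)
$$
and of the separable matrix $b\{xx^*\otimes yy^*+(I-xx^*)\otimes(I-yy^*)\}$. Every vector of
$\ran M$ has rank at most two. So $\rho$ has Schmidt number at most two, a contradiction. This
proves the claim.

Every element of $\mathcal U$ is therefore $\mathrm i(K\rho-\rho K)$ for a Hermitian local sum
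$K$. Thus $\dim\mathcal U\le2N-2$. For $q=2$, this contradicts $\dim\mathcal U\ge4N-8$. For
$q=1$, choose local bases in which $\mathcal V$ is spanned by a diagonal matrix. Then
$K=D\otimes I-I\otimes D$ commutes with $\rho$ for every real diagonal $D$. This makes the
bound strict, whereas $\dim\mathcal U=2N-2$. So Case 1 cannot occur.

\smallskip
{\it Case 2: $b=0$.} Here $\mathcal V=\ran\rho$, and we must exclude $q=2$. Suppose $q=2$.

The local sums vanishing on a plane $\mathcal V$ form a complex space of dimension at least
$d-1$. Indeed, a generic pair of matrices is equivalent, under left and right multiplication by
invertible matrices, to a pair of diagonal ones. Such a pair is killed by the maps
$Y\mapsto DY-YD$ with $D$ diagonal. The bound extends to all pairs because the dimension of a
kernel is upper semi-continuous.

Since $L\rho+\rho L^*$ depends only on the restriction of $L$ to $\mathcal V$, we get
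$$
4N-8\le\dim\mathcal U\le\dim\mathcal T_\rho^0\le4N-4-2(d-1).
$$
Hence $d=3$, $\rho=P/2$ and $\mathcal U=\mathcal T_\rho^0$. The elements of $\mathcal U$ then have
zero compression to $\mathcal V$. So $P(A\otimes I)P$ is a multiple of $P$ for every Hermitian
$A$. All unit vectors of $\mathcal V$ thus have the same reduced state, and hence the same rank.
But a plane of square complex matrices contains a non-zero singular one. So all vectors of
$\mathcal V$ are singular, and $\rho$ has Schmidt number less than $d$, a contradiction.
\end{proof}

\begin{cor}\label{C-5.3}
Let $d\ge3$, and consider a unitary orbit of mixed states on $\bC^d\otimes\bC^d$. If it
contains a state of Schmidt number $d$, then none of its states maximizes every entanglement
monotone. This is the case if the rank is at most $\binom d2+1$, or if $\lambda_1>1-1/d$.
\end{cor}

\begin{proof}
A maximal state would have Schmidt number $d$, contrary to Theorem \ref{T-5.1}.

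For the rank condition we use triangular matrices, as in \cite[Theorem 12]{RDJ}. Choose a state
on the orbit whose range is spanned by the identity matrix and by strictly upper triangular
matrices. The singular matrices in this range do not span it, so the Schmidt number is $d$.

If $\lambda_1>1-1/d$, take $d^{-1/2}\sum_i\ket{ii}$ as the first eigenvector. Its squared inner
product with a unit vector of rank less than $d$ is at most $1-1/d$. So the Schmidt number is
again $d$.
\end{proof}

Even the Werner states cease to be maximal when only an entropy is prescribed. Let $S_\alpha$,
$0<\alpha\le\infty$, be the R\'enyi entropy. The values $\alpha=1,2,\infty$ correspond to the
von Neumann entropy, the purity and the largest eigenvalue. For two qubits, it was already
observed in \cite{W} that the most entangled states of given mixedness can depend on the
measure of entanglement.

\begin{cor}\label{C-5.4}
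Let $d\ge2$ and $s>0$. Suppose that the set of states on $\bC^d\otimes\bC^d$ with $S_\alpha=s$
contains a state of Schmidt number $d$. Then no state in this set can be converted into all the
others by channels in $\mathrm{SEP}$.
\end{cor}

\begin{proof}
Such a state $\rho$ would be mixed, SEP-maximal and of Schmidt number $d$. By Theorems
\ref{T-5.1} and \ref{T-4.1}, $d=2$ and we may assume $\rho=aI+b\,e_1e_1^*$ with $a,b>0$. Put
$Z=e_2e_4^*+e_4e_2^*$. The function
$$
(\eps,\delta)\mapsto S_\alpha\bigl(\rho+\eps Z+\delta(I-4e_1e_1^*)\bigr)
$$
is smooth near the origin and even in $\eps$. Its $\delta$-derivative at the origin is non-zero.
By the implicit function theorem, the set contains a curve $\rho+\eps Z+O(\eps^2)$. Lemma
\ref{L-5.2} gives $Z\in\mathcal T_\rho$. But $\bra{00}Z\ket{11}=1$, whereas
$$
\bra{00}(L\rho+\rho L^*)\ket{11}=a\,\bra{00}(L+L^*)\ket{11}=0
$$
for every local sum $L$.
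\end{proof}

We end by showing that, in Theorem \ref{T-5.1}, full Schmidt number cannot be replaced by mere
entanglement. We regard $\Phi=(\ket{00}+\ket{11})/\sqrt2$ as a vector of $\bC^m\otimes\bC^n$.

\begin{prop}\label{P-5.5}
Let $2\le m\le n$ and $2<t\le1+\sqrt3$. Then the state $(I+t\,\Phi\Phi^*)/(mn+t)$ is entangled
and $\mathrm{LOCC}$-maximal.
\end{prop}

\begin{proof}
We omit the normalizing factor. The partial transpose has the eigenvalue $1-t/2<0$, so the state
is entangled. Up to local unitaries, we must reach $I+t\,\psi\psi^*$, where
$\psi=\sum_{i<m}c_i\ket{ii}$ is a unit vector and $c_0\ge c_1\ge\cdots\ge0$. Put
$$
\psi'=c_0\ket{00}+c_1\ket{11},\qquad\psi''=\psi-\psi',\qquad s=c_0^2+c_1^2,\qquad v=1-s.
$$
For $i\ne j$ with $\{i,j\}\ne\{0,1\}$, the inequality $c_0^2+2c_2^2\le1$ gives
\begin{equation}\label{F-5.3}
tc_ic_j\le tc_0c_2\le\frac{t}{2\sqrt2}\le1.
\end{equation}
If $tv\ge1$, then also $tc_0c_1\le ts/2\le(t-1)/2\le1$. The target is then separable by
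\eqref{F-2.2}, and there is nothing more to prove.

Assume $tv<1$, and put $\kappa=1-tv$. Let $\Pi$ be the projection onto the span of the
$\ket{ij}$ with $i,j\le1$. We have
$$
I+t\,\psi\psi^*=\kappa\,(s\Pi+t\,\psi'\psi'^*)+S,\qquad
S=\sum_{2\le j<m}z_jz_j^*+t\,\psi''\psi''^*+D,
$$
where
$$
z_j=tc_j\psi'+\ket{jj},\qquad D=I-\kappa s\Pi-\sum_{2\le j<m}\ket{jj}\bra{jj}.
$$
The matrix $D$ is diagonal and positive. Apply \eqref{F-2.2} to each $z_j$ and to
$\sqrt t\,\psi''$. On $\ket{ij}$ with $i\ne j$, $i,j<m$ and $\{i,j\}\ne\{0,1\}$, the total diagonal weight
required is $tc_ic_j$, and $D$ supplies it by \eqref{F-5.3}. On $\ket{01}$ and on $\ket{10}$,
the weight required is
$$
t^2vc_0c_1\le\tfrac12t^2vs\le v(1+ts)=1-\kappa s,
$$
because $t^2/2-t\le1$. Again $D$ supplies it. Hence $S$ is separable.

The protocol is now as follows. Each party measures whether its system lies in the span of
$\ket0,\ket1$. When both answers are positive, the unnormalized output is
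$\Pi+t\,\Phi\Phi^*$. In that event, with probability $\kappa s$, they convert it into
$\Pi+(t/s)\psi'\psi'^*$ by the protocol in the proof of Theorem \ref{T-4.1}. In all other
cases they prepare the separable state proportional to $S$. Since the trace is preserved, the
total output is $I+t\,\psi\psi^*$.
\end{proof}

\end{document}
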